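\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Convex maps and the Schwarz-Pick lemma]{An elementary proof of the extension theorem for convex maps of the unit ball in $\C^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a biholomorphism from the unit ball $\B^n$ onto a convex domain $D\subset\C^n$. In their solution of the Muir-Suffridge conjecture, Bracci and Gaussier showed that $F$ extends to a homeomorphism $\overline{\B^n}\setminus\mathcal S\to\overline D$, where the set $\mathcal S$ at which $F$ blows up has one point for each of the at most two connected components of $D$ at $\infty$. We deduce this theorem from the Schwarz-Pick lemma. The main step uses the homothety of $D$ centered at a cluster value of $F$ to identify that value with the radial limit.
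\end{abstract}

\maketitle

\section{Introduction}

A {\sl convex map} is a biholomorphism $F$ from the unit ball $\B^n\subset\C^n$, $n\geq1$, onto a convex domain $D\subset\C^n$. Its {\sl infinite discontinuities} are the points of the set
\[
\mathcal S:=\{\xi\in\partial\B^n:\ \lim_{z\to\xi}\|F(z)\|=\infty\}.
\]

J. Muir and T. Suffridge \cite{MS1,MS2} conjectured that a convex map extends continuously to $\partial\B^n\setminus\mathcal S$, that $\mathcal S$ has at most two points, and that two points occur only for certain higher dimensional versions of the strip map, which they described in \cite{MS1}. For $n=1$ the continuous extension comes from Carath\'eodory's theorem. In any dimension, F. Bracci and H. Gaussier treated bounded images in \cite{BG1}, and then settled the conjecture in \cite{BG2} by proving the following result.

\begin{theorem}[Bracci-Gaussier]\label{main}
Let $F:\B^n\to D$ be a convex map. Then $F$ extends to a homeomorphism from $\overline{\B^n}\setminus\mathcal S$ onto $\overline D$, and one of the following holds:
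\begin{enumerate}
\item $D$ is bounded and $\mathcal S$ is empty;
\item $D$ is unbounded with one connected component at $\infty$, and $\mathcal S$ consists of one point;
\item $D$ is unbounded with two connected components at $\infty$, and $\mathcal S$ consists of two points.
\end{enumerate}
In case {\rm(2)}, $F$ also extends to a homeomorphism from $\overline{\B^n}$ onto the one-point compactification $\overline D\cup\{\infty\}$.
\end{theorem}

In this statement, $D$ has {\sl one connected component at $\infty$} when $D\setminus Q$ has exactly one unbounded component for every closed Euclidean ball $Q$. It has {\sl two} when $D\setminus Q$ has exactly two unbounded components for all $Q$ containing a suitable bounded set.

The proof in \cite{BG2} combines Gromov's shadowing lemma, results from \cite{BG1} on quasi-geodesics, horospheres and the boundary behavior of the Kobayashi distance, the Denjoy-Wolff theorem for semigroups, and a structure theorem for commuting self-maps of the ball. A second proof is due to Bracci, Gaussier and Zimmer \cite{BGZ}. It is based on coarse geometry, and gives the much more general fact that the Gromov compactification of a Gromov hyperbolic convex domain is the end compactification of its closure. Recently, Nikolov and Sarkar \cite{NS} and Nikolov \cite{Ni} found short proofs of the related visibility property for bounded strictly convex and $\C$-strictly convex domains. No such hypothesis is made in Theorem \ref{main}.

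The purpose of this note is to prove Theorem \ref{main} using only the Schwarz-Pick lemma, Liouville's theorem and elementary convexity. The new step is the proof that $F$ has at most one finite cluster value $p$ at a point $\xi\in\partial\B^n$. This is where \cite{BG2} needs Gromov hyperbolicity. We observe instead that the homothety $x\mapsto(x+p)/2$ of $D$, read in the ball, sends every horosphere centered at $\xi$ into itself. Such a map asymptotically slides the radius ending at $\xi$ along itself. Since the homothety halves the distance to $p$, the image of that radius under $F$ has to converge to $p$. Thus $p$ is determined by $\xi$. The other steps are short forms of known arguments, which are credited where they appear and proved in full.

Section \ref{ball} contains the consequences of the Schwarz-Pick lemma that we use. In Section \ref{extension} we extend $F$ continuously to the closed ball, allowing the value $\infty$ (Proposition \ref{continuous}). In Section \ref{infinity} we count the infinite discontinuities (Proposition \ref{count}). Section \ref{final} shows that the extension is injective off $\mathcal S$, which completes the proof.

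\section{The Schwarz-Pick lemma in the unit ball}\label{ball}

We write $\langle\cdot,\cdot\rangle$ for the Hermitian product of $\C^n$ and $B(a,r)$ for the open Euclidean ball with center $a$ and radius $r$. General references for this section are \cite{Ab,Ru}.

\subsection{The Kobayashi distance}
The Kobayashi distance $K$ of $\B^n$ is given by
\begin{equation}\label{cosh}
\cosh^2K(z,w)=\frac{|1-\langle z,w\rangle|^2}{(1-\|z\|^2)(1-\|w\|^2)}.
\end{equation}
The Schwarz-Pick lemma says that holomorphic self-maps of $\B^n$ do not increase $K$. It also says that a holomorphic function $f$ on $\B^n$ with $\Re f>0$ satisfies
\[
|f(z)-f(w)|\leq|f(z)+\overline{f(w)}|\,\tanh K(z,w).
\]
Since $|f(z)+\overline{f(w)}|\leq|f(z)-f(w)|+2|f(w)|$, for such $f$ we get
\begin{equation}\label{harnack}
|f(z)-f(w)|\leq\big(e^{2K(z,w)}-1\big)\,|f(w)|.
\end{equation}

\subsection{Horospheres}
For $a\in\overline{\B^n}$ and $z\in\B^n$ set
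\[
h_a(z):=\frac{|1-\langle z,a\rangle|^2}{1-\|z\|^2}.
\]
This is a positive continuous function of $(a,z)$, and $h_a(0)=1$. If $\|a\|=1$, the sublevel sets of $h_a$ are the horospheres centered at $a$. If $\|a\|<1$, then $h_a=(1-\|a\|^2)\cosh^2K(\cdot,a)$. Hence every holomorphic map $\phi:\B^n\to\B^n$ satisfies
\begin{equation}\label{pick}
h_{\phi(a)}(\phi(z))\leq\frac{1-\|\phi(a)\|^2}{1-\|a\|^2}\,h_a(z),\qquad a,z\in\B^n.
\end{equation}
Moreover, from $\|z-a\|^2\leq2\Re(1-\langle z,a\rangle)$ we obtain, for all $a\in\overline{\B^n}$,
\begin{equation}\label{close}
h_a(z)\leq1\quad\Longrightarrow\quad\|z-a\|^4\leq4(1-\|z\|^2).
\end{equation}

\subsection{The image of a radius}
The next lemma is the easy, radial part of the Julia-Wolff-Carath\'eodory theorem in the ball, and its proof is the classical one (see \cite[Section 8.5]{Ru}, and \cite[Section 3]{AFGK} for related metric statements).

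\begin{lemma}\label{radius}
Let $\xi\in\partial\B^n$ and $\sigma(t):=(1-t)\xi$ for $0<t\leq1$. If $\phi:\B^n\to\B^n$ is holomorphic and $h_\xi\circ\phi\leq h_\xi$, then there is $\alpha\in(0,1]$ such that
\[
\lim_{t\to0}K\big(\phi(\sigma(t)),\sigma(\alpha t)\big)=0.
\]
\end{lemma}

\begin{proof}
Put
\[
w_t:=\phi(\sigma(t)),\qquad\lambda_t:=\frac{1-\|w_t\|}{t},\qquad\mu_t:=\frac{|1-\langle w_t,\xi\rangle|}{t},
\]
and let $\alpha:=\liminf_{t\to0}\lambda_t$. We have $\lambda_t\leq\mu_t$, $1-\|w_t\|^2\leq2t\lambda_t$ and $h_\xi(\sigma(t))=t/(2-t)$. Therefore
\begin{equation}\label{squeeze}
\lambda_t\leq\mu_t\leq\frac{\mu_t^2}{\lambda_t}\leq\frac{2h_\xi(w_t)}{t}=\frac{2}{2-t}\cdot\frac{h_\xi(\phi(\sigma(t)))}{h_\xi(\sigma(t))}.
\end{equation}
The last quotient is at most $1$ by hypothesis. So $\alpha\leq1$ and $\mu_t$ is bounded, whence $w_t\to\xi$ as $t\to0$.

Take $a=\sigma(t)$ in \eqref{pick}, and let $t\to0$ along a sequence on which $\lambda_t\to\alpha$. This gives Julia's inequality $h_\xi\circ\phi\leq\alpha h_\xi$. Hence $\alpha>0$, and the last quotient in \eqref{squeeze} is in fact at most $\alpha$. It follows that $\lambda_t\to\alpha$ and $\mu_t\to\alpha$ as $t\to0$. Finally, $|1-\langle w_t,\sigma(\alpha t)\rangle|\leq t(\mu_t+\alpha)$, so \eqref{cosh} yields
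\[
\cosh^2K(w_t,\sigma(\alpha t))\leq\frac{(\mu_t+\alpha)^2}{\lambda_t(1+\|w_t\|)\,\alpha(2-\alpha t)}\longrightarrow1.\qedhere
\]
\end{proof}

\section{Continuous extension of convex maps}\label{extension}

From now on $F:\B^n\to D$ is a convex map and $G:=F^{-1}$. After a translation we may assume that $F(0)=0$. Since $F$ is a homeomorphism, $\|G(x)\|\to1$ when $x$ leaves every compact subset of $D$.

We first produce maps to which Lemma \ref{radius} applies. The following lemma is a variant of the convexity of horospheres in $D$ \cite[Proposition 6.1]{BG1}. Its proof is Wolff's device of approximating a self-map by maps with interior fixed points.

\begin{lemma}\label{wolff}
Let $\{z_k\}\subset\B^n$ converge to $\xi\in\partial\B^n$. Let $\{t_k\}\subset[0,1]$ be such that $t_k\to t<1$ and $t_kF(z_k)\to u\in\C^n$. Then $(1-t)D+u\subset D$, and the self-map
\[
\phi(z):=G\big((1-t)F(z)+u\big)
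\]
of $\B^n$ satisfies $h_\xi\circ\phi\leq h_\xi$. In particular, $u\in D$ and $h_\xi(G(u))\leq1$.
\end{lemma}

\begin{proof}
By convexity, $\phi_k(z):=G\big((1-t_k)F(z)+t_kF(z_k)\big)$ is a holomorphic self-map of $\B^n$. It fixes $z_k$, so $h_{z_k}\circ\phi_k\leq h_{z_k}$ by \eqref{pick}. The set $(1-t)D+u$ is open and contained in $\overline D$. Hence it lies in $D$, because a convex domain is the interior of its closure. Thus $\phi$ is well defined, $\phi_k\to\phi$ pointwise, and the inequality passes to the limit. For the last assertion take $z=0$.
\end{proof}

\begin{definition}
A point $p\in\C^n$ is a {\sl cluster value} of $F$ at $\xi\in\partial\B^n$ if $F(z_k)\to p$ for some sequence $\{z_k\}\subset\B^n$ converging to $\xi$.
\end{definition}

\begin{lemma}\label{unique}
The map $F$ has at most one cluster value at each $\xi\in\partial\B^n$.
\end{lemma}

\begin{proof}
Let $\mathcal L$ be the set of $\C$-linear functionals $\ell$ on $\C^n$ such that $\Re\ell<1$ on $D$, and let $\sigma(t):=(1-t)\xi$. We claim that every cluster value $p$ at $\xi$ satisfies
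\begin{equation}\label{radial}
\ell(p)=\lim_{t\to0}\ell\big(F(\sigma(t))\big)\qquad\text{for all }\ell\in\mathcal L.
\end{equation}

By Lemma \ref{wolff} with $t_k=1/2$, the map $\phi(z):=G\big((F(z)+p)/2\big)$ satisfies $h_\xi\circ\phi\leq h_\xi$. Let $\alpha\in(0,1]$ be given by Lemma \ref{radius}. Fix $\ell\in\mathcal L$ and set
\[
f:=1-\ell\circ F,\qquad c:=1-\ell(p),\qquad m(t):=|f(\sigma(t))-c|.
\]
We must show that $m(t)\to0$. Note that $\Re f>0$ and $f\circ\phi-c=(f-c)/2$, so that $|f(\phi(\sigma(t)))-c|=m(t)/2$. Applying \eqref{harnack} to $z=\sigma(\alpha t)$ and $w=\phi(\sigma(t))$ we obtain
\[
m(\alpha t)\leq\tfrac12m(t)+\delta(t)\big(|c|+\tfrac12m(t)\big),
\]
where $\delta(t)\to0$ as $t\to0$ by Lemma \ref{radius}. Given $\epsilon>0$, choose $t_0\in(0,1]$ such that $\delta\leq1/2$ and $\delta|c|\leq\epsilon/4$ on $(0,t_0]$. Then
\begin{equation}\label{contract}
m(\alpha t)-\epsilon\leq\tfrac34\big(m(t)-\epsilon\big),\qquad0<t\leq t_0.
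\end{equation}
If $\alpha=1$, this says that $m\leq\epsilon$ on $(0,t_0]$. If $\alpha<1$, let $M$ be the maximum of $m$ on $[\alpha t_0,t_0]$. Iterating \eqref{contract} gives $m\leq\epsilon+(3/4)^jM$ on $[\alpha^{j+1}t_0,\alpha^jt_0]$ for every $j\geq0$. In both cases $\limsup_{t\to0}m(t)\leq\epsilon$, and \eqref{radial} follows.

Now let $p$ and $q$ be cluster values at $\xi$. By \eqref{radial}, every $\ell\in\mathcal L$ vanishes on $\C(p-q)$. On the other hand, $D$ is open, convex and contains $0$, so for each $y\notin D$ the separation theorem gives $\ell\in\mathcal L$ with $\Re\ell(y)=1$. Hence $\C(p-q)\subset D$. The entire map $\zeta\mapsto G(\zeta(p-q))$ is bounded, and therefore constant. As $G$ is injective, $p=q$.
\end{proof}

Let $\C^n\cup\{\infty\}$ be the one-point compactification of $\C^n$.

\begin{proposition}\label{continuous}
The map $F$ has a continuous extension $\tilde F:\overline{\B^n}\to\C^n\cup\{\infty\}$, and $\tilde F^{-1}(\infty)=\mathcal S$.
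\end{proposition}

\begin{proof}
The target is metrizable, so it suffices to show that $F$ has a limit in it at each $\xi\in\partial\B^n$. If there is no cluster value at $\xi$, the limit is $\infty$. Suppose that $p$ is a cluster value but is not the limit. Then there is $\epsilon>0$ such that $\|F-p\|$ takes values both below and above $\epsilon$ on each of the connected sets $\B^n\cap B(\xi,1/k)$. So there are points $z_k\to\xi$ with $\|F(z_k)-p\|=\epsilon$. A subsequence of $\{F(z_k)\}$ converges to a second cluster value, which Lemma \ref{unique} excludes.
\end{proof}

\section{Counting the infinite discontinuities}\label{infinity}

As in \cite{MS1,BG2}, we study $\mathcal S$ through the translations which map $D$ into itself.

\begin{lemma}\label{ray}
For each $\xi\in\mathcal S$ there is a unit vector $v_\xi$ such that $D+sv_\xi\subset D$ for all $s\geq0$ and $\lim_{s\to\infty}G(sv_\xi)=\xi$.
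\end{lemma}

\begin{proof}
Choose $z_k\to\xi$ such that $F(z_k)/\|F(z_k)\|$ converges, and call the limit $v_\xi$. For $s\geq0$, apply Lemma \ref{wolff} with $t_k=s/\|F(z_k)\|$ and $k$ large, so that $t=0$ and $u=sv_\xi$. We get $D+sv_\xi\subset D$ and $h_\xi(G(sv_\xi))\leq1$. Since $\|G(sv_\xi)\|\to1$ as $s\to\infty$, \eqref{close} shows that $G(sv_\xi)\to\xi$.
\end{proof}

Fix such a vector for each $\xi\in\mathcal S$. The idea in the next proof, to run two commuting maps until they have moved a base point by the same distance, comes from \cite[Section 4]{BGZ}. In the ball, \eqref{close} replaces the shadowing lemma used there.

\begin{lemma}\label{opposite}
If $\xi,\eta\in\mathcal S$ are distinct, then $v_\eta=-v_\xi$.
\end{lemma}

\begin{proof}
We assume that $v_\eta\neq-v_\xi$ and show that $\xi=\eta$. For each $r\in(0,1)$, the intermediate value theorem gives $s_r,t_r>0$ such that
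\[
a_r:=G(s_rv_\xi)\qquad\text{and}\qquad b_r:=G(t_rv_\eta)
\]
both have norm $r$. As $r\to1$ we have $s_r,t_r\to\infty$, because $G$ maps compact subsets of $D$ to compact subsets of $\B^n$. Hence $a_r\to\xi$ and $b_r\to\eta$. The segment joining $v_\xi$ and $v_\eta$ is at a distance $d>0$ from $0$, so $\|s_rv_\xi+t_rv_\eta\|\geq d(s_r+t_r)\to\infty$. Thus the points
\[
c_r:=G(s_rv_\xi+t_rv_\eta)
\]
satisfy $\|c_r\|\to1$.

The self-map $z\mapsto G(F(z)+s_rv_\xi)$ of $\B^n$ sends $b_r$ to $c_r$ and $0$ to $a_r$. Therefore
\[
K(c_r,a_r)\leq K(b_r,0)=K(0,a_r),
\]
that is, $h_{a_r}(c_r)\leq h_{a_r}(0)=1$. By \eqref{close}, $\|c_r-a_r\|\to0$. By symmetry $\|c_r-b_r\|\to0$ as well, and so $\xi=\eta$.
\end{proof}

\begin{proposition}\label{count}
The set $\mathcal S$ has at most two points, and it is empty if and only if $D$ is bounded. If $\mathcal S$ has one point (respectively, two points), then $D$ has one connected component (respectively, two) at $\infty$.
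\end{proposition}

\begin{proof}
Three unit vectors cannot be pairwise opposite, so $\mathcal S$ has at most two points by Lemma \ref{opposite}. By Proposition \ref{continuous}, $\tilde F$ is bounded on every compact subset of $\overline{\B^n}\setminus\mathcal S$. In particular $D$ is bounded if $\mathcal S=\emptyset$, and the converse is clear.

Suppose that $\mathcal S\neq\emptyset$ and let $Q$ be a closed Euclidean ball. For small $\epsilon>0$, the sets
\[
V_\xi:=F\big(\B^n\cap B(\xi,\epsilon)\big),\qquad\xi\in\mathcal S,
\]
lie in $D\setminus Q$. They are connected and unbounded, and they cover $D$ up to a bounded set. Hence the unbounded components of $D\setminus Q$ are exactly the components which contain some $V_\xi$. If $\mathcal S$ has one point, there is exactly one such component.

If $\mathcal S=\{\xi,\eta\}$ with $\xi\neq\eta$, let $H$ be the real hyperplane of points equidistant from $\xi$ and $\eta$. The set $F(H\cap\B^n)$ is bounded. When $Q$ contains it, $G(D\setminus Q)$ does not meet $H$. Since $\xi$ and $\eta$ are on opposite sides of $H$, the sets $V_\xi$ and $V_\eta$ then lie in different components of $D\setminus Q$.
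\end{proof}

\section{The extension is a homeomorphism}\label{final}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{count} gives the three cases. Let $\tilde F$ be the extension from Proposition \ref{continuous}. Its image is compact and contains $D$ as a dense subset, so it is the closure of $D$ in $\C^n\cup\{\infty\}$. Thus $\tilde F$ maps $\overline{\B^n}\setminus\mathcal S$ onto $\overline D$.

Let $\xi\in\partial\B^n\setminus\mathcal S$ and $p:=\tilde F(\xi)$, and take $\{z_k\}\subset\B^n$ converging to $\xi$. Then $p\notin D$, for otherwise $z_k=G(F(z_k))$ would converge to $G(p)\in\B^n$. For $0\leq s<1$, Lemma \ref{wolff} with $t_k=s$ gives $h_\xi(G(sp))\leq1$. Since $\|G(sp)\|\to1$ as $s\to1$, we deduce from \eqref{close} that
\[
\xi=\lim_{s\to1^-}G(sp).
\]
So $p$ determines $\xi$, and $\tilde F$ is injective on $\overline{\B^n}\setminus\mathcal S$.

The map $\tilde F$ is closed, being continuous from a compact space to a Hausdorff space. Its restriction $\overline{\B^n}\setminus\mathcal S\to\overline D$ is closed too, because $\tilde F(C\setminus\mathcal S)=\tilde F(C)\cap\overline D$ for every $C\subset\overline{\B^n}$. This restriction is a continuous bijection, hence a homeomorphism. In case (2), $\tilde F$ is itself a closed continuous bijection from $\overline{\B^n}$ onto $\overline D\cup\{\infty\}$, which proves the last assertion.
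\end{proof}

\begin{remark}
In case (3), write $\mathcal S=\{\xi,\eta\}$. By Lemmas \ref{ray} and \ref{opposite}, $D$ contains the line $\R v_\xi$, and $G(sv_\xi)$ tends to the distinct points $\xi$ and $\eta$ as $s\to+\infty$ and $s\to-\infty$. This is the hypothesis under which Muir and Suffridge \cite[Theorem 2.13]{MS1} describe $F$ as an extension of the strip map, so their description applies, as it does in \cite{BG2}. It plays no role in the proof of Theorem \ref{main}.
\end{remark}

\end{document}
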